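\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{The essential spectrum of the Euler operator in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential spectrum of the linearized Euler operator at an arbitrary smooth steady flow, on a torus or a bounded domain of any dimension. It is the union of the spectra of ordinary differential operators attached to the streamlines. Such a description was previously available only in two dimensions. In three dimensions it shows that the spectral mapping theorem is false, and that a wall can create unstable essential spectrum which geometric optics does not detect.
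\end{abstract}

\maketitle

\section{Introduction}
A steady flow of an ideal fluid in a domain $\Omega$ is a vector field $u$, tangent to the boundary, that satisfies
\begin{align*}
 (u\cdot\nabla)u=-\nabla q,\qquad \nabla\cdot u=0
\end{align*}
for some pressure $q$. A small perturbation of the velocity evolves by $\partial_t v=Lv$, where
\begin{align}
 Lv=-P\big[(u\cdot\nabla)v+(v\cdot\nabla)u\big]=-Xv+(1-2P)Jv. \label{eq:L}
\end{align}
Here $P$ is the Leray projection, $X=u\cdot\nabla$, and $J=Du$ is the Jacobian matrix. We consider $L$ on the solenoidal Sobolev space $H^s_\sigma=PH^s(\Omega;\C^d)$. Thus $s=0$ is the energy space, and $s=1$ corresponds to square integrable vorticity.

On the torus, the essential spectrum of the \emph{group} $e^{tL}$ is well understood. It is governed by the bicharacteristic-amplitude system of geometric optics \cite{FV91,LH91}, which follows a position $x$, a wave vector $\xi$ and an amplitude $b$ along the flow. Vishik \cite{V96} found the essential spectral radius, Shvydkoy and Latushkin \cite{SL09} described the Fredholm spectrum, and Shvydkoy \cite{S10} showed that in three dimensions it is an annulus for all but countably many $t$.

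For $L$ itself, general answers have been confined to two dimensions. If a flow on $\T^2$ has arbitrarily long orbits, the essential spectrum is a vertical strip \cite{SL03,SL05}. Cox \cite{C14} treated all planar flows for $s=1$, allowing a boundary, and showed that when the periods are bounded the essential spectrum is the closure of the set of numbers $2\pi ik/T$, with $T$ a period. In higher dimensions Latushkin and Vishik \cite{LV03} and Shvydkoy \cite{S06} produced essential spectrum from wave vectors with $u\cdot\xi=0$, and \cite{S06} gives a partial description for flows with exponential stretching when $|s|$ is large. Three problems are left open in \cite{S10}: to describe the essential spectrum of $L$ in three dimensions, to decide whether the spectral mapping theorem holds, and to decide whether the restriction $u\cdot\xi=0$ changes the dynamical spectrum of the amplitude equation.

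In this paper we extend Cox's streamline-by-streamline description to every dimension and to the other Sobolev spaces, and use it to settle these three problems. Our standing assumptions are as follows:
\begin{enumerate}
 \item $\Omega$ is a connected open subset of a flat torus $\T^d$, $d\geq2$, with smooth or empty boundary (this includes bounded domains in $\R^d$, and periodic channels and pipes);
 \item $u\in C^\infty(\bO)$ is a steady flow, not identically zero;
 \item $s$ is any real number if $\pO=\emptyset$, and any nonnegative integer otherwise.
\end{enumerate}

Short waves are of two kinds. An interior wave is labelled by a nonzero covector $z=(x,\xi)$ of $\bO$, and its amplitude is a vector. A wall wave is labelled by a nonzero covector of $\pO$, and its amplitude is a function of the distance to the wall. In both cases the amplitude evolves by a linear cocycle $B_t(z)$. Let $\Sigma$ be the set of covectors of either kind with $u(x)\cdot\xi=0$. For $z\in\Sigma$ let $T(z)\in(0,\infty]$ be the upper limit of the periods of the nearby streamlines, taken in $\bO$ or in $\pO$ respectively. Finally, let $\ell_z$ be the differential operator defined by the amplitude equation on the circle $\R/T(z)\Z$, or on the line if $T(z)=\infty$. (These objects are defined precisely in Section \ref{sec:def}.)

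\begin{theorem}\label{thm:main}
Under the assumptions above,
\begin{align}
 \ess(L;H^s_\sigma)=\bigcup_{z\in\Sigma}\sigma(\ell_z). \label{eq:main}
\end{align}
\end{theorem}

The terms of the union are classical objects \cite{CL99}. If $T=T(z)$ is finite, then $\sigma(\ell_z)=\{\lambda: e^{\lambda T}\in\sigma(B_T(z))\}$ is the set of Floquet exponents. If $T(z)=\infty$, then $\sigma(\ell_z)$ is the union of the lines $\re\lambda=\alpha$ for which $e^{-\alpha t}B_t$ has no exponential dichotomy along the orbit of $z$. In two dimensions the union can be computed completely. Let $\phi_t$ be the flow of $u$, and assign the period $\infty$ to orbits that do not close.

\begin{cor}\label{cor:2d}
Let $d=2$. If the periods of the nonconstant orbits are bounded, with infimum $T_{\min}$ and supremum $T_{\max}$, then
\begin{align*}
 \ess(L;H^s_\sigma)=\left\{\frac{2\pi ik}{T}: k\in\Z,\ T_{\min}\leq T\leq T_{\max}\right\}
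\end{align*}
for every $s$. Otherwise $\ess(L;H^s_\sigma)=\{\lambda:|\re\lambda|\leq|s-1|\mu\}$, where $\mu=\lim_{t\to\infty}t^{-1}\log\max_{\bO}|D\phi_t|$.
\end{cor}

The case $s=1$ is the theorem of \cite{C14} for smooth flows, and on the torus the strip is that of \cite{SL03,S06}. In three dimensions long orbits still produce a single strip.

\begin{cor}\label{cor:3d}
Let $d=3$. The interior covectors $z\in\Sigma$ with $T(z)=\infty$, if there are any, contribute to \eqref{eq:main} one closed vertical strip containing $i\R$ (possibly of width zero). In particular, if $\Omega=\T^3$ and no open set is filled by closed streamlines, then $\ess(L;H^s_\sigma)$ is exactly this strip.
\end{cor}

In two other respects the planar picture does not survive. We use cylindrical coordinates $(R,\theta,x_3)$, with all periods of the torus equal to $2\pi$.

\begin{cor}\label{cor:ex}
(a) On $\T^3$ let $u=Rf(R)e_\theta+e_3$, with $0\neq f\in C_c^\infty(1,2)$. Then $\ess(L;H^s_\sigma)=i\R$, but $\sigma(e^{2\pi L})$ contains a real interval around $1$, and
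\begin{align*}
 \sigma(e^{2\pi L})\neq e^{2\pi\sigma(L)}.
\end{align*}
On the energy space, $\sigma(e^{tL})\neq e^{t\sigma(L)}$ for every $t\neq0$.

(b) In the periodic pipe $R<1$ let $u=e^{5(1-R^2)/2}\big(Re_\theta+\frac12(1-R^2)e_3\big)$. The interior covectors contribute only $i\R$ to \eqref{eq:main}, whereas
\begin{align*}
 \ess(L;H^s_\sigma)=i\R\cup\left\{\pm\tfrac{\sqrt3}{2}+i\big(k+\tfrac12\big):k\in\Z\right\}.
\end{align*}
\end{cor}

The main step in the proof of Theorem \ref{thm:main} is to show that there is no essential spectrum outside the union. We do this by decomposing a singular sequence over $\Sigma$ with a microlocal defect measure \cite{Ge91,T90}. The opposite inclusion builds on the flow-box construction of \cite{LV03,SL05,S06}, which has to be supplemented at stagnation points and at the wall.

We do not treat fractional $s$ in the presence of a boundary, or flows of finite smoothness (\cite{C14} requires only a $C^3$ stream function). Nor do we decide whether the spectral bound of $L$ equals the growth bound of $e^{tL}$ in three dimensions \cite{LV03}, since that question also involves the discrete eigenvalues.

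\section{Definitions and notation}\label{sec:def}
The operator $-X+J$ generates the push-forward of vector fields by $\phi_t$, which preserves $H^s_\sigma$. We define $L$ as its bounded perturbation by $-2PJ$, so $L$ generates a $C_0$-group. The essential spectrum consists of those $\lambda$ for which $L-\lambda$ fails to be Fredholm. A \emph{singular sequence} for $L-\lambda$ is a weakly null sequence of unit vectors $f_j$ with $(L-\lambda)f_j\to0$. None exists exactly when $L-\lambda$ has closed range and finite-dimensional kernel. Hence $\lambda\in\ess(L)$ if and only if $L-\lambda$ or $L^*-\bar\lambda$ has a singular sequence.

Throughout, $N$ stands for either $\bO$ or $\pO$, and $n$ is the inward unit normal. We put $Z_N=T^*N\setminus0$ and
\begin{align*}
 Z=Z_{\bO}\sqcup Z_{\pO},\qquad \Sigma=\{(x,\xi)\in Z:u(x)\cdot\xi=0\}.
\end{align*}
The flow on $N$ lifts to a flow $\chi_t$ on $Z_N$ that preserves $\Sigma$. We write $z(t)=\chi_tz=(\phi_tx,\xi(t))$.

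For $z\in Z_{\bO}$ let $\cH=\C^d$, let $P_z$ be the orthogonal projection onto $\{\xi\cdot b=0\}$, and put $\|b\|_z=|\xi|^s|b|$. The amplitude equation is
\begin{align}
 \dot b=(1-2P_{z(t)})Jb, \label{eq:int}
\end{align}
with $J$ evaluated at $\phi_tx$.

For $z\in Z_{\pO}$ let $\cH=L^2(\R_+;\C^d)$, with variable $r$. Let $P_z$ be the orthogonal projection onto
\begin{align*}
 \{b\in\cH: i\xi\cdot b+\partial_r(n\cdot b)=0,\ n\cdot b(0)=0\},
\end{align*}
and put $\|b\|_z^2=\sum_{l\leq s}|\xi|^{2(s-l)}\|\partial_r^lb\|^2$. The amplitude equation is now
\begin{align}
 \dot b+\kappa\big(r\partial_r+\tfrac12\big)b+i\beta rb=(1-2P_{z(t)})Jb, \label{eq:wall}
\end{align}
where $\kappa=n\cdot Jn$ and $\beta=\xi\cdot(J+J^{\top})n$. To interpret it, write $D\phi_t(x)n(x)=a\,n(\phi_tx)+c$, with $a>0$ and $c$ tangential. With zero right-hand side, \eqref{eq:wall} is solved by the unitary operator
\begin{align}
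 (v_t(z)b)(r)=a^{-1/2}e^{-ir\,\xi(t)\cdot c/a}\,b(r/a), \label{eq:v}
\end{align}
and the full equation is understood through Duhamel's formula. It says that $a^{1/2}e^{i\xi(t)\cdot y}b(t,n\cdot y)$ solves the Euler equation linearized at the linear flow $Jy$ in the moving half-space $n\cdot y>0$. For $z\in Z_{\bO}$ we set $v_t(z)=1$.

In both cases let $F_z=\{b\in\Ran P_z:\|b\|_z<\infty\}$, and let $B_t(z):F_z\to F_{z(t)}$ be the solution operator.

Next we define the period function. Call $x$ a \emph{moving point} if $u(x)\neq0$, and let $p(x)\in(0,\infty]$ be its prime period. The function $p$ is lower semicontinuous on the moving points. For $x\in N$ set
\begin{align*}
 T_N(x)=\limsup_{y\to x}p(y),
\end{align*}
where $y$ runs through the moving points of $N$. If $x$ is not a limit of such points, set $T_N(x)=\infty$. For $z=(x,\xi)\in Z_N$ we write $T(z)=T_N(x)$. At a stagnation point, $J_N$ denotes the restriction of $J$ to $T_xN$.

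A moving point of $N\setminus\partial N$ is \emph{regular} if its orbit is closed and its Poincar\'e map in $N$ is the identity. A sequence $x_j\to x$ of moving points of $N\setminus\partial N$ is \emph{admissible} if either $T_N(x)<\infty$ and all $x_j$ are regular, or $p(x_j)\to\infty$. We call $z\in\Sigma\cap Z_N$ \emph{accessible} if it is a limit of points of $\Sigma\cap Z_N$ lying over an admissible sequence. Statements like part (a) below are known for general flows; see \cite{M10}.

\begin{lemma}\label{lem:period}
(a) The set $\{T_N<\infty\}$ is open, and $T_N$ is positive and continuous on it. Regular points are dense in this set, and $T_N=p$ at them. At a stagnation point in this set, $J_N$ has a pair of nonzero imaginary eigenvalues.

(b) If $x$ is a moving point, or a stagnation point with $\rank J_N\geq2$, then every $z\in\Sigma\cap Z_N$ over $x$ is accessible.

(c) If $T=T_N(x)<\infty$, then $\phi_Tx=x$, the Jacobian determinant of $\phi_T|_N$ at $x$ is $1$, and $\chi_Tz=z$ for all $z\in\Sigma\cap Z_N$ over $x$.
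\end{lemma}

\begin{proof}
(a) First let $x$ be a moving point with $T_N(x)<\infty$. All nearby orbits close up in bounded time, so the Poincar\'e map $\Psi$ satisfies $\Psi^m=\mathrm{id}$ near $x$ for some $m$. Bochner's change of variables $m^{-1}\sum_{l<m}D\Psi(x)^{-l}\Psi^l$ conjugates $\Psi$ to $D\Psi(x)$. Let $k$ be the order of this linear map. Then $\Psi^k=\mathrm{id}$, and the points of exact period $k$ are open and dense. The time of the $k$th return is therefore a smooth function that dominates $p$ and equals $p$ on a dense set of regular points. It thus coincides with $T_N$ near $x$. If $x$ is regular then $k=1$ and $T_N(x)=p(x)$.

Now let $x$ be any stagnation point, and work in a chart of $N$ centered at $x$ (a half-space chart if $x\in\partial N$). Define
\begin{align*}
 \mathcal C=\Big\{c:\int_0^\tau e^{tJ_N}c\,dt=0\text{ for some }\tau>0\Big\}.
\end{align*}
The complexified kernel of $\int_0^\tau e^{tJ_N}dt$ is the sum of the eigenspaces of $J_N$ with eigenvalues $2\pi ik/\tau$, $k\neq0$. It is nontrivial for at most countably many $\tau$, so $\mathcal C$ is a countable union of subspaces. Suppose that moving points $x_j\to x$ satisfy $u(x_j)/|u(x_j)|\to c$ and $p(x_j)\to\tau<\infty$. The vector $u(\phi_tx_j)=D\phi_t(x_j)u(x_j)$ has mean zero over a period. Dividing by $|u(x_j)|$ and passing to the limit gives
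\begin{align}
 \tau>0\quad\text{and}\quad\int_0^\tau e^{tJ_N}c\,dt=0. \label{eq:mean}
\end{align}

If $T_N(x)<\infty$, such a sequence exists. Then $J_N$ has nonzero imaginary eigenvalues, and the zeros of $u$ near $x$ lie in a submanifold of codimension two. The moving points of a small ball or half-ball about $x$ are therefore dense and connected, and $T_N$ is bounded and continuous on them. So the cluster values of $T_N$ at $x$, along moving points, form an interval. Each of them is a cluster value of $p$, and by \eqref{eq:mean} these lie in a countable subset of $(0,\infty)$. Hence there is exactly one, and it is $T_N(x)$. The same applies to all nearby stagnation points, which proves (a).

(b) By (a) and the lower semicontinuity of $p$, every limit of moving points is the limit of an admissible sequence. Let $\mathcal D$ be the set of limits of $u(x_j)/|u(x_j)|$ along admissible sequences $x_j\to x$. This set is closed and nonempty, and it suffices to find $c\in\mathcal D$ with $\xi\cdot c=0$. This is immediate if $x$ is a moving point, so let $x$ be a stagnation point and take any $c\in\mathcal D$, with its sequence $x_j$.

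If $c\in\mathcal C$, then $\xi\cdot e^{tJ_N}c$ has mean zero on an interval and so vanishes for some $t$. The admissible sequence $\phi_tx_j$ has the required limiting direction.

If $c\notin\mathcal C$, take $y$ in the model space or half-space of the chart and put $x_j'=x_j+|u(x_j)|y$. Then $u(x_j')/|u(x_j)|\to c+J_Ny$. For a dense set of $y$ we have $c+J_Ny\notin\mathcal C$, and then $p(x_j')\to\infty$ by \eqref{eq:mean}. Hence $\mathcal D$ contains the direction of every nonzero $c+J_Ny$, and, on letting $y$ tend to infinity along a ray, that of every nonzero $J_Ny$. Since $\rank J_N\geq2$, there is a vector $y$ with $J_Ny\neq0$ and $\xi\cdot J_Ny=0$, and one of $\pm y$ lies in the half-space.

(c) These identities hold at regular points. They extend by continuity, using (a) and (b).
\end{proof}

For $z\in\Sigma$ let $Y_z$ be the Hilbert space of sections $g(t)\in F_{z(t)}$ with $\int\|g(t)\|_{z(t)}^2dt<\infty$, where $t$ ranges over $\R/T(z)\Z$, or over $\R$ if $T(z)=\infty$. This makes sense by Lemma \ref{lem:period}(c). We define $\ell_z$ to be the generator of the group
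\begin{align}
 (E_\tau g)(t)=B_\tau(z(t-\tau))\,g(t-\tau) \label{eq:E}
\end{align}
on $Y_z$. For interior covectors, $\ell_z=-d/dt+(1-2P_{z(t)})J$. If $T(z)=\infty$, $b\in F_z$ and $\gamma$ is a scalar function decaying fast enough, then
\begin{align}
 (\ell_z-\lambda)\big[\gamma(t)e^{-\lambda t}B_t(z)b\big]=-\gamma'(t)e^{-\lambda t}B_t(z)b. \label{eq:test}
\end{align}

\begin{lemma}\label{lem:growth}
Suppose that for every $\epsilon>0$ we have $\|B_\tau(z(t))\|\leq C_\epsilon e^{(\alpha+\epsilon)|\tau|}$ for all $t,\tau$. Then $\sigma(\ell_z)\subset\{|\re\lambda|\leq\alpha\}$. If $\alpha=0$ and $T(z)=\infty$, then $\sigma(\ell_z)=i\R$.
\end{lemma}

\begin{proof}
The group $E_\tau$ obeys the same bound, which gives the inclusion. For the second claim take $\lambda\in i\R$ and $\gamma=e^{-\delta|t|}$ in \eqref{eq:test}, and let $\delta\to0$.
\end{proof}

\section{Analytic preliminaries}\label{sec:prelim}
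In this section we put $L$ in a form that is independent of $s$ and stable under adjoints, and attach a measure to each weakly null sequence.

Let $\fA$ be the norm closure of the classical operators of order and class zero in Boutet de Monvel's calculus (truncated pseudodifferential plus singular Green operators), acting on $L^2=L^2(\Omega;\C^d)$. When $\pO=\emptyset$ these are the classical pseudodifferential operators of order zero, and everything concerning the boundary can be ignored. For $M\in\fA$ we write $M(z)$ for the principal symbol if $z\in Z_{\bO}$, and for the principal boundary symbol if $z\in Z_{\pO}$. In both cases $M(z)$ is an operator on $\cH$.

Let $S\subset Z$ be the set of unit covectors, with the two conormals $(x,\pm n)\in Z_{\bO}$ identified at each boundary point. Put $(D_hb)(r)=h^{-1/2}b(r/h)$ on $L^2(\R_+;\C^d)$, and $D_h=1$ on $\C^d$. Let $V_tf=f\circ\phi_{-t}$, a unitary group with generator $-X$. We use the following standard facts about the calculus, for which general references are \cite{G96,RS82}.

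\smallskip
\noindent(S1) \emph{Structure} \cite{MNS03}. Each map $M\mapsto M(z)$ is a $*$-homomorphism that annihilates the compact operators $\mathfrak K$. The symbol is strongly continuous in $z$, and $M(x,\xi/h)=D_hM(x,\xi)D_h^{-1}$. Let $\mathfrak G$ be the ideal of operators whose symbol vanishes on $Z_{\bO}$. The symbols identify $\fA/\mathfrak G$ with the continuous matrix functions on the interior part of $S$, and $\mathfrak G/\mathfrak K$ with the continuous compact-operator-valued functions on the boundary part of $S$.

\smallskip
\noindent(S2) \emph{Invariance.} The calculus is invariant under diffeomorphisms of $\bO$. The symbols, which describe the frozen-coefficient operators on the tangent space or half-space, transform by the differential. Thus $V_{-t}MV_t$ has symbol $v_t(z)^{-1}M(z(t))v_t(z)$. For $M$ in the calculus this family is smooth in $t$, and its derivative $[X,M]$ at $t=0$ has the same order as $M$.

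Likewise, let $K:L^2(\pO)\to L^2$ be a classical Poisson operator of order $1/2$. Its symbol $K(z)\in\cH$ may be prescribed to equal any given Schwartz function on unit covectors. If $V^N_t$ is the unitary transport of half-densities on $N=\pO$, then $K_t=V_{-t}KV_t^N$ is a smooth family of such operators, with symbol $v_t(z)^{-1}K(z(t))$. A product $K'K^*$ of two such operators lies in $\mathfrak G$ and has symbol $K'(z)K(z)^*$.

\smallskip
\noindent(S3) \emph{Testing.} Take local coordinates $x$ in $N\setminus\partial N$. When $N=\pO$, regard $\cH$-valued functions of $x$ as functions of the point $x+rn(x)$, cut off to a fixed collar of the chart. For $M\in\fA$, $\eta\neq0$ and square integrable $\cH$-valued $g$ (supported in the chart in the first formula), we have in $L^2$, as $h\to0$,
\begin{align}
 M\big[e^{i\eta\cdot x/h}D_hg(x)\big]&=e^{i\eta\cdot x/h}D_h\big[M(x,\eta)g(x)\big]+o(1), \label{eq:osc}\\
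 M\,U_hg&=U_h\big[M(0,-i\nabla)g\big]+o(1), \label{eq:blow}
\end{align}
where $(U_hg)(x)=h^{-\dim N/2}D_hg(x/h)$. Both formulas follow by dominated convergence, for a dense set of $M$ and $g$, from the local representation of $M$ as a pseudodifferential operator in $x$ with operator-valued symbol.

\smallskip
\noindent(S4) \emph{Two particular operators.} The projection $P$ has order and class zero, with symbol $P_z$ \cite{GS91}. There is a scalar isomorphism $\Lambda:H^s\to L^2$ of order $s$ which belongs to the calculus together with its inverse, both having class zero \cite{G90}. Its symbol is invertible and $|\Lambda(z)b|_{\cH}\asymp\|b\|_z$ uniformly in $z$. On the torus one takes $\Lambda=(1-\Delta)^{s/2}$.
\smallskip

For $A\in\fA$, the group generated by $-X+A$ is $G_t=V_tC_t$, where $C_t\in\fA$ solves $\dot C_t=(V_{-t}AV_t)C_t$ with $C_0=1$. We put
\begin{align*}
 G_t(z)=v_t(z)C_t(z).
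\end{align*}
By (S2) this is a cocycle over $\chi_t$, strongly continuous in $(t,z)$. It is obtained from $v_t(z)$ by Duhamel's formula with the perturbation $A(z(t))$.

We call $(u,A,\Pi)$ a \emph{system} if $\Pi\in\fA$ is an orthogonal projection that commutes with $G_t$. In that case $G_t(z)\Pi(z)=\Pi(z(t))G_t(z)$. The generator of the system is the restriction of $-X+A$ to $\Ran\Pi$. Its operators $\ell_z$ are defined by \eqref{eq:E}, with $G_t(z)$ and $\Ran\Pi(z)\subset\cH$ in place of $B_t(z)$ and $F_z$.

\begin{lemma}\label{lem:system}
(a) The operator $L$ is similar to the generator of a system, whose operators $\ell_z$ are similar to those of Section \ref{sec:def}.

(b) If $(u,A,\Pi)$ is a system, then so is $(-u,A^*,\Pi)$. Its generator is the adjoint of the original generator, and its operators $\ell_z$ are unitarily equivalent to the adjoints of the original ones.
\end{lemma}

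\begin{proof}
(a) Let $A_0=(1-2P)J$. Its cocycle is the solution operator of \eqref{eq:int} and \eqref{eq:wall}. We have $\Lambda(-X+A_0)\Lambda^{-1}=-X+A_1$, where
\begin{align*}
 A_1=\big([X,\Lambda]+\Lambda A_0\big)\Lambda^{-1}\in\fA.
\end{align*}
The symbol of $[X,\Lambda]$ is the derivative of $v_t(z)^{-1}\Lambda(z(t))v_t(z)$ at $t=0$. Hence the cocycle of $A_1$ is that of $A_0$ conjugated by $\Lambda(z)$.

The space $\Lambda H^s_\sigma$ is the range of the idempotent $Q=\Lambda P\Lambda^{-1}$. The orthogonal projection onto it is $\Pi=Q(Q+Q^*-1)^{-1}\in\fA$, and $\Ran\Pi(z)=\Lambda(z)F_z$. This formula shows that $V_{-t}\Pi V_t$ is differentiable in norm, so $\Pi$ preserves the domain of $X$ and $[X,\Pi]\in\fA$. With $A=\Pi A_1\Pi-(2\Pi-1)[X,\Pi]$ we get
\begin{align*}
 -X+A=\Pi(-X+A_1)\Pi-(1-\Pi)X(1-\Pi).
\end{align*}
This operator commutes with $\Pi$. Passing from $A_1$ to $A$ does not change $G_t\Pi$, and therefore does not change $G_t(z)\Pi(z)$.

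(b) We have $G_t^*=V_{-t}(V_tC_t^*V_{-t})$, so by (S2) the cocycle of the new system is $G_t(z(-t))^*$. After the reflection $t\mapsto-t$, its group \eqref{eq:E} is $E_\tau^*$.
\end{proof}

\begin{lemma}\label{lem:measure}
Every weakly null sequence of unit vectors in $L^2$ has a subsequence $f_j$ such that
\begin{align}
 \lim_{j\to\infty}\langle Mf_j,f_j\rangle=\int_S\tr\big(M(z)\rho(z)\big)\,d\nu(z)\qquad(M\in\fA), \label{eq:measure}
\end{align}
where $\nu$ is a probability measure and $\rho(z)\geq0$ is an operator of trace one on $\cH$. The limits determine $\rho\,d\nu$ uniquely. If $Mf_j\to0$, then $M(z)\rho(z)=0$ almost everywhere.
\end{lemma}

\begin{proof}
Since $\fA$ is separable, the limits exist along a subsequence, and they define a state on $\fA/\mathfrak K$. By (S1), its restriction to the ideal $\mathfrak G/\mathfrak K$ is given by a unique positive trace-class-valued measure on the boundary part of $S$. Integration against this measure is the canonical extension of that restriction to $\fA/\mathfrak K$, obtained from an approximate unit of the ideal, and is dominated by the state. The difference is a positive functional on $\fA/\mathfrak G$, hence a unique positive matrix-valued measure on the interior part of $S$. The last assertion follows by applying \eqref{eq:measure} to $M^*M$.
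\end{proof}

\section{The reduction to streamlines}\label{sec:stream}
In this section $L$ denotes the generator of an arbitrary system. We first show that a singular sequence is always detected on a single streamline.

\begin{prop}\label{prop:upper}
If $L-\lambda$ has a singular sequence, then there is $z\in\Sigma$ such that either $T(z)=\infty$ and $\ell_z-\lambda$ is not bounded below, or $T(z)<\infty$ and $\lambda$ is an eigenvalue of $\ell_z$.
\end{prop}

\begin{proof}
Suppose there is no such $z$. Let $f_j$ be a singular sequence satisfying \eqref{eq:measure}, and put $\alpha=\re\lambda$. Then $Xf_j$ is bounded and weakly null, and $G_tf_j-e^{\lambda t}f_j\to0$ for each $t$. Since $\Pi f_j=f_j$, the range of $\rho(z)$ lies in $\Ran\Pi(z)$ almost everywhere. We will show that $\nu=0$, which is absurd.

\emph{Step 1: $\nu$ is carried by $\Sigma$.} Extend $u$ smoothly to the torus. Let $M$ be the operator $X(1-\Delta)^{-1}X$, preceded by extension by zero and followed by restriction to $\Omega$. Because the flow preserves $\Omega$, extension by zero commutes with $X$. As $X(1-\Delta)^{-1}$ is compact, $Mf_j\to0$. The symbol $M(z)$ is $-(u\cdot\xi)^2$ times either $|\xi|^{-2}$ or the truncation of $(|\xi|^2-\partial_r^2)^{-1}$ to the half-line. It is therefore injective for $z\notin\Sigma$, and Lemma \ref{lem:measure} gives the claim.

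\emph{Step 2: infinite periods.} For $M\in\fA$, the operator $G_t^*MG_t$ belongs to $\fA$ and has symbol $G_t(z)^*M(z(t))G_t(z)$. Its limit \eqref{eq:measure} is $e^{2\alpha t}$ times that of $M$. By uniqueness, the flow induced on $S$ pushes the measure $\tr(G_t\rho\,G_t^*)\,d\nu$ forward to $e^{2\alpha t}\nu$. Thus every invariant Borel set $S'\subset S$ satisfies
\begin{align}
 \int_{S'}e^{-2\alpha t}\tr\big(G_t(z)\rho(z)G_t(z)^*\big)\,d\nu=\nu(S')\qquad(t\in\R). \label{eq:inv}
\end{align}
Let $S_k$ be the set of unit covectors $z\in\Sigma$ with $T(z)=\infty$ such that
\begin{align}
 \int\gamma^2e^{-2\alpha t}|G_t(z)\Pi(z)b|^2dt\leq k\int(\gamma')^2e^{-2\alpha t}|G_t(z)\Pi(z)b|^2dt \label{eq:hardy}
\end{align}
for all $b\in\cH$ and all real $\gamma\in C_c^\infty(\R)$. These sets are closed and invariant. By \eqref{eq:test} and our supposition, they cover $S\cap\Sigma\cap\{T=\infty\}$. We sum \eqref{eq:hardy} over the spectral decomposition of $\rho(z)$ and integrate over $S_k$. By \eqref{eq:inv} the result is
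\begin{align*}
 \nu(S_k)\int\gamma^2dt\leq k\,\nu(S_k)\int(\gamma')^2dt.
\end{align*}
Dilating $\gamma$ shows that $\nu(S_k)=0$ for every $k$.

\emph{Step 3: finite periods.} Fix $N$. If $N=\pO$, let $K$ be a Poisson operator as in (S2). If $N=\bO$, let $K$ multiply scalar functions by a constant vector, and let $V^N_t=V_t$ and $K_t=K$. Put $g_j=K^*f_j$. In both cases
\begin{align}
 V^N_{-t}g_j=K_t^*V_{-t}f_j=e^{-\lambda t}K_t^*C_tf_j+o(1). \label{eq:trace}
\end{align}
Let $X_N$ be the generator of $V^N_{-t}$. Differentiating the first equality shows that $X_Ng_j$ is bounded in $L^2(N)$.

Fix a compact subset $N'$ of $\{T_N<\infty\}$ and $\delta>0$. Choose finitely many numbers $T_l$ and smooth functions $\varphi_l$ on $N$ such that $|T_N-T_l|\leq\delta$ on the support of $\varphi_l$, and $\sum\varphi_l^2\leq1$ with equality on $N'$. For smooth $g$, Lemma \ref{lem:period}(c) shows that $t\mapsto(V^N_{-t}g)(x)$ has period $T_N(x)$. On the support of $\varphi_l$ we therefore have
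\begin{align*}
 |V^N_{-T_l}g-g|^2\leq\delta\int_{-\delta}^{\delta}|V^N_{-t}X_Ng|^2dt.
\end{align*}
Smooth functions are a core for $X_N$, so
\begin{align}
 \sum_l\|\varphi_l(V^N_{-T_l}g_j-g_j)\|^2\leq2\delta^2\|X_Ng_j\|^2\leq C\delta^2. \label{eq:return}
\end{align}
By \eqref{eq:trace}, the $l$th term is $\langle M_l^*M_lf_j,f_j\rangle+o(1)$, where
\begin{align*}
 M_l=\varphi_l\big(e^{-\lambda T_l}K_{T_l}^*C_{T_l}-K^*\big)
\end{align*}
and $M_l^*M_l\in\fA$. Let $j\to\infty$ in \eqref{eq:return} and keep only the integral over $Z_N$. This gives
\begin{align*}
 \int_{S\cap Z_N}\sum_l\varphi_l^2\,\Big|\big(e^{-\lambda T_l}K(z(T_l))^*G_{T_l}(z)-K(z)^*\big)\rho(z)^{1/2}\Big|^2d\nu\leq C\delta^2.
\end{align*}
Now let $\delta\to0$. For $z\in\Sigma$ and $T=T(z)$ we have $z(T)=z$, so dominated convergence yields
\begin{align*}
 K(z)^*\big(e^{-\lambda T}G_T(z)-1\big)\rho(z)^{1/2}=0
\end{align*}
for almost every $z\in Z_N$ over $N'$. Let $K(z)$ run through a countable dense subset of $\cH$, and let $N'$ exhaust $\{T_N<\infty\}$. We find that $G_T(z)\rho(z)=e^{\lambda T}\rho(z)$ almost everywhere on $\{T<\infty\}$. At such a point, any nonzero $b\in\Ran\rho(z)$ gives an eigenfunction $e^{-\lambda t}G_t(z)b$ of $\ell_z$ with eigenvalue $\lambda$. Hence $\nu(\{T<\infty\})=0$.
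\end{proof}

In the other direction, we build singular sequences from approximate eigenfunctions of $\ell_z$.

\begin{prop}\label{prop:lower}
Let $z\in\Sigma\cap Z_N$. Assume that $z$ is accessible, or that $N=\pO$ and $z$ lies over a stagnation point with $\rank J_N=1$. If $\ell_z-\lambda$ is not bounded below, then $L-\lambda$ has a singular sequence.
\end{prop}

\begin{proof}
Given $\epsilon>0$, there is a section $b$ with
\begin{align}
 \sup_{0\leq\tau\leq1}\|E_\tau b-e^{\lambda\tau}b\|<\epsilon\|b\|. \label{eq:approx}
\end{align}
By density we may take $b$ continuous, and compactly supported if $T(z)=\infty$.

Inequality \eqref{eq:approx} persists for nearby covectors $z'$, by strong continuity of the cocycle. If $T(z)<\infty$ we use the section $\Pi(z'(t))\,b(tT(z)/T(z'))$. If $T(z)=\infty$ we use $\Pi(z'(t))b(t)$ and continue to work on the line, whatever the value of $T(z')$. Moving $z$ slightly, we may therefore assume that we are in one of three situations:
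\begin{enumerate}
 \item[(i)] $x$ is regular, and $b$ is defined on $I=\R/p(x)\Z$;
 \item[(ii)] $x\in N\setminus\partial N$ is a moving point, and $p(x)$ exceeds the length of $I$;
 \item[(iii)] $N=\pO$, $x$ is a stagnation point with $\rank J_N=1$, and $J_N^{\top}\xi\neq0$.
\end{enumerate}
In (ii) and (iii), $I$ is a bounded interval containing the $2$-neighborhood of the support of $b$. In (iii) we have used that $T(z)=\infty$, by Lemma \ref{lem:period}(a).

We claim that there are uniformly bounded maps $W_j:L^2(I;\cH)\to L^2$ with
\begin{gather}
 W_jg\rightharpoonup0,\qquad\|W_jg\|\to\|g\|, \label{eq:W1}\\
 MW_jg-W_j\big[M(z(t))g(t)\big]\to0\qquad(M\in\fA), \label{eq:W2}\\
 V_\tau W_jg-W_j\big[v_\tau(z(t-\tau))g(t-\tau)\big]\to0\qquad(0\leq\tau\leq1), \label{eq:W3}
\end{gather}
the last for $g$ supported at distance more than $1$ from the endpoints of $I$, if it has any.

In cases (i) and (ii) there are coordinates $(t,y)$, $t\in I$, on a neighborhood in $N$ of the arc $\{\phi_tx:t\in I\}$, such that $y$ is constant along orbits and the arc is $y=0$. In them $u=\partial_t$ in case (ii), and $u=(p(0)/p(y))\partial_t$ in case (i). Because $u\cdot\xi=0$, there is a fixed $\eta\neq0$ with $\xi(t)=\eta\cdot dy$ along the arc. Write the Riemannian measure of $N$ as $w\,dt\,dy$, and let $\theta_\delta(y)$ be a bump function of width $\delta$ with unit $L^2$ norm. Set
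\begin{align*}
 Wg=w^{-1/2}\theta_\delta(y)\,e^{i\eta\cdot y/h}D_hg(t).
\end{align*}
If we let $h\to0$ and then $\delta\to0$, we obtain \eqref{eq:W1}, and \eqref{eq:W2} follows from \eqref{eq:osc}. For $N=\bO$, \eqref{eq:W3} holds because the flow is a translation in $t$ that preserves $w$.

For $N=\pO$ it suffices to check \eqref{eq:W3} when $g$ is smooth and compactly supported in $(t,r)$. Then $Wg$ is supported where $r=O(h)$. There $\phi_\tau$ sends the point with normal coordinates $(x',r)$ to $(\phi_\tau x'+rc,\,ar)+O(h^2)$, with $a$ and $c$ as in \eqref{eq:v}. The shift $rc$ changes the phase by $r\,\eta\cdot dy(c)/h+O(h)$, and has a negligible effect on the other factors. Since $\phi_\tau$ preserves volume, it multiplies boundary area by $1/a$, so $w^{-1/2}$ supplies the factor $a^{-1/2}$. This reproduces \eqref{eq:v}.

In case (iii), $J_N$ has only real eigenvalues, so the orbit $\xi(t)=e^{-tJ_N^{\top}}\xi$ in $T_x^*\pO$ is neither constant nor periodic. Take flow-box coordinates $(t,y)$, $t\in I$, around it, and write Lebesgue measure as $w\,dt\,dy$. With $\mathcal F$ the unitary tangential Fourier transform, and $U_h$ taken in normal coordinates centered at $x$, set
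\begin{align*}
 Wg=U_h\mathcal F^{-1}\big[w^{-1/2}\theta_\delta(y)g(t)\big].
\end{align*}
(For $d=2$ there is no $y$ and no factor $\theta_\delta$.) Again let $h\to0$ and then $\delta\to0$. Now \eqref{eq:W1} is clear and \eqref{eq:W2} follows from \eqref{eq:blow}. For a function $\psi$ on the half-space we have $V_\tau U_h\psi-U_h(\psi\circ e^{-\tau J})\to0$, uniformly for $0\leq\tau\leq1$, and
\begin{align*}
 \mathcal F(\psi\circ e^{-\tau J})(\xi'(\tau))=a^{-1/2}v_\tau(x,\xi')\,\mathcal F\psi(\xi').
\end{align*}
The map $\xi'\mapsto\xi'(\tau)$ has determinant $a$, so \eqref{eq:W3} follows.

In all cases, separability allows us to choose $\delta_j\to0$, and $h_j\to0$ sufficiently fast, to obtain the claimed sequence $W_j$. Since $G_\tau=V_\tau C_\tau$, we conclude that $\Pi W_jb-W_jb\to0$ and $G_\tau W_jb-W_jE_\tau b\to0$. The vectors
\begin{align*}
 f_j=\int_0^1e^{-\lambda\tau}G_\tau\Pi W_jb\,d\tau
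\end{align*}
are weakly null, lie in the domain of $L$, and satisfy $(L-\lambda)f_j=(e^{-\lambda}G_1-1)\Pi W_jb$. By \eqref{eq:approx}, the upper limits of $\|(L-\lambda)f_j\|$ and $\|f_j-W_jb\|$ are at most $e^{|\re\lambda|}\epsilon\|b\|$. Normalizing, and taking a diagonal sequence as $\epsilon\to0$, we obtain a singular sequence.
\end{proof}

\section{Proof of the main theorem}
By Lemma \ref{lem:system}, both propositions apply to $L$ and to $L^*$. If $\lambda\in\ess(L)$, Proposition \ref{prop:upper} gives $z\in\Sigma$ with $\lambda\in\sigma(\ell_z)$ or $\bar\lambda\in\sigma(\ell_z^*)$. These are equivalent, so $\ess(L)$ is contained in the union \eqref{eq:main}.

Conversely, if $\lambda\in\sigma(\ell_z)$, then one of $\ell_z-\lambda$ and $\ell_z^*-\bar\lambda$ is not bounded below. Hence $\sigma(\ell_z)\subset\ess(L)$ whenever $z$ satisfies the hypothesis of Proposition \ref{prop:lower}. By Lemma \ref{lem:period}(b), the remaining covectors lie over a stagnation point $x$, and either $N=\bO$ and $\rank J\leq1$, or $N=\pO$ and $J_N=0$. Since $J$ is traceless, in both cases
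\begin{align*}
 Jb=(e\cdot b)\,c,\qquad c\cdot e=0,
\end{align*}
for some vectors $c$ and $e$, with $e=n$ in the second case. In other words, the linear flow at $x$ is a Couette flow.

We claim that $B_t$ grows at most polynomially along the orbit of such a covector. In the first case $\xi(t)=\xi-t(c\cdot\xi)e$, so $|\xi(t)|/|\xi|$ and its reciprocal are at most $1+C|t|$. Equation \eqref{eq:int} shows that $|\xi(t)|^2\,e\cdot b$ is constant. In the second case $\xi$ is constant, $\kappa=0$, and eliminating the pressure gives the usual Couette equation
\begin{align*}
 (\partial_t+i\beta r)(\partial_r^2-|\xi|^2)(n\cdot b)=0.
\end{align*}
Here $n\cdot b\in H^{s+1}\cap H^1_0(\R_+)$, the operator $\partial_r^2-|\xi|^2$ maps this space isomorphically onto $H^{s-1}(\R_+)$, and multiplication by $e^{-it\beta r}$ has polynomially bounded norm there. In both cases, then, $e\cdot b$ is polynomially bounded. The right-hand sides of \eqref{eq:int} and \eqref{eq:wall} depend on $b$ only through $e\cdot b$, so one integration proves the claim. By Lemma \ref{lem:period}(a) we have $T(z)=\infty$, and Lemma \ref{lem:growth} gives $\sigma(\ell_z)=i\R$.

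It remains to see that $i\R\subset\ess(L)$ when such a point $x$ exists. There is a stagnation point $x'$ with $\rank J(x')\leq1$ that is a limit of moving points of $\bO$. Indeed, if $x$ itself is not such a limit, then the interior of $\{u=0\}$ in $\bO$ is a nonempty proper subset of the connected set $\bO$, and any point of its frontier will do. Choose an admissible sequence $x_j\to x'$ and unit covectors $\xi_j\perp u(x_j)$. A subsequence converges to an accessible covector $z'\in Z_{\bO}$ over $x'$. The previous paragraph shows that $\sigma(\ell_{z'})=i\R$, and accessibility gives $\sigma(\ell_{z'})\subset\ess(L)$. This proves Theorem \ref{thm:main}.

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:2d}]
In two dimensions, the vorticity of a perturbation of a linear flow is transported. For interior covectors this means that $\zeta=\xi^\perp\cdot b$ is conserved. Since $\|b\|_z=|\xi|^{s-1}|\zeta|$, the operator $\ell_z$ is $-d/dt$ on the $L^2$ space with weight $|\xi(t)|^{2(s-1)}$. In particular, $\sigma(\ell_z)=2\pi i\Z/T(z)$ if $T(z)<\infty$.

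Suppose the periods are bounded. Then $\{T_{\bO}<\infty\}$ is the closure of the set of moving points. It is also open, so it is all of $\bO$. At a stagnation point on the boundary $J$ would have real eigenvalues, so by Lemma \ref{lem:period}(a) there is none. Hence $\Sigma$ contains no wall covectors. Each Poincar\'e map is an increasing map of finite order on an interval, hence the identity, so $T_{\bO}=p$ at every moving point. By continuity and connectedness the range of $T_{\bO}$ is $[T_{\min},T_{\max}]$, and the first formula follows.

Suppose the periods are unbounded. We have $|D\phi_t^{-1}|=|D\phi_t|$, and therefore
\begin{align*}
 \|B_t(z)\|\leq C|D\phi_t(x)|^{|s-1|}
\end{align*}
for interior covectors. The same bound holds for wall covectors. Indeed, $\|b\|_z$ is equivalent to the analogous norm of order $s-1$ of the vorticity (the norm dual to $H_0^1$ if $s=0$), and the vorticity evolves by the unitary map $v_t(z)$, which is induced by the linear change of variables $D\phi_t(x)$. By Lemma \ref{lem:growth}, $\ess(L)$ lies in the stated strip. By compactness some interior $z\in\Sigma$ has $T(z)=\infty$, so the same lemma finishes the proof if $(s-1)\mu=0$.

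Otherwise, $\mu>0$ is the top Lyapunov exponent of some ergodic measure. As observed in \cite{SL05}, this measure sits at a hyperbolic stagnation point: at a recurrent moving point the exponent of $u$ vanishes, and then so does the other one. Over that stagnation point $T=\infty$, and a generic $\xi$ satisfies $|\xi(t)|\asymp e^{\mu|t|}$. Let $|\re\lambda|<|s-1|\mu$. If $s<1$, then $e^{-\lambda t}$ is an eigenfunction of $\ell_z$. If $s>1$, then $\zeta\mapsto\int e^{\lambda t}\zeta\,dt$ is a bounded functional that annihilates the range of $\ell_z-\lambda$. So $\sigma(\ell_z)$ contains the closed strip.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3d}]
Let $\Sigma_\infty$ be the set of covectors in question. It is invariant, and compact modulo scaling. Its contribution is $\mathcal S+i\R$, where $\mathcal S$ consists of those $\alpha$ for which $e^{-\alpha t}B_t$ fails to have a dichotomy along some orbit in $\Sigma_\infty$. A finite-dimensional cocycle over a compact base that has a dichotomy along every orbit has a uniform one, with continuous stable and unstable bundles \cite{SS74}. Thus $\mathcal S$ is the Sacker--Sell spectrum over $\Sigma_\infty$, and is compact and nonempty \cite{SS78}.

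We claim that if $\alpha\geq0$ and $\alpha\notin\mathcal S$, then the unstable bundle is zero, so that $\mathcal S\subset(-\infty,\alpha)$. Applying this also to $-u$ shows that $\mathcal S$ is an interval containing $0$. The last sentence of the corollary then follows from Lemma \ref{lem:period}.

The fibers of $\Sigma_\infty$ are connected, so the rank of the unstable bundle depends only on $x$. If the claim fails, the points where the rank is positive form a nonempty compact invariant set. This set carries an ergodic measure, so it contains a point $x$ that is Oseledets regular and recurrent in both time directions. Over every covector of $\Sigma_\infty$ at $x$, some solution grows at an exponential rate greater than $\alpha$.

Suppose first that $u(x)=0$. Then the fiber is a sphere. As in \cite{S10}, the unstable bundle is the complexification of a subbundle of $T\mathbb S^2$, so it has rank two. Taking the trace in \eqref{eq:int} shows that $B_t$ multiplies area, measured in the norms $\|\cdot\|_z$, by $(|\xi(t)|/|\xi|)^{2s-1}$. This cannot grow exponentially for every $\xi$, because $\det e^{-tJ^{\top}}=1$.

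For the other cases let $\omega=\curl u$ and $w=\xi\times b$, so that $\|b\|_z=|\xi|^{s-1}|w|$. Both $u$ and $\omega$ are transported by $D\phi_t$, the quantity $\omega\cdot\xi$ is conserved, and \eqref{eq:int} is equivalent to
\begin{align*}
 \dot w=Jw+(\omega\cdot\xi)\,b.
\end{align*}
If $u\times\omega\neq0$ at $x$, take $\xi(t)=(u\times\omega)(\phi_tx)$. Every solution has the form $w=c_1u+c_2\omega$ with constant coefficients, and by recurrence none grows exponentially.

Finally, let $u\neq0$ and $u\times\omega=0$ at $x$. Then $\omega\cdot\xi=0$ whenever $u\cdot\xi=0$, so $w$ is transported by $D\phi_t$. The Lyapunov exponents at $x$ are $0$, in the direction $u$, and $\pm\vartheta$ with $\vartheta\geq0$. A generic $\xi\perp u$ satisfies $|\xi(t)|=e^{\vartheta|t|+o(|t|)}$. All solutions over it are bounded by $e^{s\vartheta t+o(t)}$ as $t\to\infty$, so $0\leq\alpha<s\vartheta$. Moreover $u\cdot b$ is conserved, because $u\times w=(u\cdot b)\xi$ is transported as a covector. It follows that
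\begin{align*}
 g\mapsto\int e^{\alpha t}\,u(\phi_tx)\cdot g(t)\,dt
\end{align*}
annihilates the range of $\ell_z-\alpha$. This functional is nonzero, and it is bounded because $e^{\alpha t}|\xi(t)|^{-s}\in L^2(\R)$. Hence $\alpha\in\mathcal S$. Each case has led to a contradiction, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Both flows are columnar, $u=Rf(R)e_\theta+g(R)e_3$, and hence steady. An interior covector has cylindrical components $(\xi_R,m/R,k)$, where $m$ and $k$ are conserved, and
\begin{gather*}
 u\cdot\xi=mf+kg,\qquad\dot\xi_R=-(mf'+kg'),\\
 \tfrac12\tfrac{d}{dt}|b|^2=-\re\big[\bar b_R(Rf'b_\theta+g'b_3)\big].
\end{gather*}
If $mf'+kg'\neq0$, then $\xi\cdot b=0$ forces $|b_R|/|b|\to0$ as $t\to\pm\infty$. So $\frac{d}{dt}\log\|b\|_{z(t)}\to0$, uniformly over all solutions. If $m=k=0$, or if $Rf'=g'=0$ (as on the axis), then $\|b\|_{z(t)}$ is constant. In these three situations Lemma \ref{lem:growth} applies with $\alpha=0$.

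One of them always occurs on $\Sigma$. In example (a) we have $k=-mf$ and $mf'+kg'=mf'$. In example (b) we have $m=-kg/f$ and $mf'+kg'=kf(g/f)'=-kRf$. Both flows have streamlines that do not close, so in both the interior covectors contribute exactly $i\R$.

(a) We have shown that $\ess(L)=i\R$. By the analytic Fredholm theorem $\sigma(L)\setminus i\R$ is countable, so $e^{t\sigma(L)}$ has at most countably many points off the unit circle.

Let $L_0$ be the linearization at $u-e_3$. Then $e^{tL}$ is $e^{tL_0}$ composed with vertical translation by $t$, so $e^{2\pi L}=e^{2\pi L_0}$. The Rayleigh discriminant
\begin{align*}
 \Phi=2f(2f+Rf')=R^{-3}(R^4f^2)'
\end{align*}
takes a negative value $-\gamma^2$ at some radius, because $f$ has compact support. For the flow $u-e_3$, the covectors with $m=0$ at this radius lie in $\Sigma$ and have $T=2\pi/|f|$. For them \eqref{eq:int} is the equation of centrifugal instability,
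\begin{align*}
 \dot b_R=2fk^2|\xi|^{-2}b_\theta,\qquad\dot b_\theta=-(2f+Rf')b_R,
\end{align*}
with exponents $\pm\gamma k/|\xi|$. Theorem \ref{thm:main} gives $[-\gamma,\gamma]\subset\sigma(L_0)$, and by spectral inclusion $[e^{-2\pi\gamma},e^{2\pi\gamma}]\subset\sigma(e^{2\pi L})$. This interval is not contained in $e^{2\pi\sigma(L)}$.

The same exponents occur in the amplitude equation for $u$, at covectors outside $\Sigma$. For $s=0$, the theorem of \cite{S10} states that the moduli of the points of $\ess(e^{tL})$ are all the numbers $e^{t\alpha}$ with $\alpha$ between the extreme Lyapunov exponents of that equation. So spectral mapping fails for every $t\neq0$. The example also answers the third question of \cite{S10}: the dynamical spectrum contains $[-\gamma,\gamma]$, but over $\Sigma$ it is $\{0\}$.

(b) On the wall $u=e_\theta$, so $T=2\pi$, and up to scaling the wall covectors in $\Sigma$ are $\xi=ke_3$ with $k=\pm1$. There $n=-e_R$, $f=1$, $f'=-5$ and $g'=-1$, whence $\kappa=0$ and $\beta=k$. In cylindrical components the coefficients of \eqref{eq:wall} do not depend on $t$. Expanding in Fourier series, we see that the eigenvalues of $\ell_z$ are the translates by $i\Z$ of those $\lambda$ for which the system
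\begin{gather*}
 Db_R-2b_\theta=q',\qquad Db_\theta=3b_R,\qquad Db_3-b_R+ikq=0,\\
 b_R'=ikb_3,\qquad b_R(0)=0
\end{gather*}
has a nonzero solution in $F_z$. Here $D=\lambda+ikr$, and primes now denote $\partial_r$. Let $\re\lambda\neq0$ and put $\zeta=r-ik\lambda$, so that $D=ik\zeta\neq0$. Then $q=Db_R'-ikb_R$ and $q'=Db_R''$, and the system reduces to
\begin{align*}
 b_R''=\big(1+6\zeta^{-2}\big)b_R,\qquad b_R(0)=0.
\end{align*}
This is the Taylor--Goldstein equation of an unstably stratified Couette flow (see \cite{K63}, and \cite{MS82} for wall modes in rotating pipe flow). Its square integrable solutions are the multiples of $e^{-\zeta}(1+3\zeta^{-1}+3\zeta^{-2})$, and they give amplitudes in $F_z$ for every $s$. The boundary condition reads $-ik\lambda=(-3\pm i\sqrt3)/2$. The eigenvalues of the operators $\ell_z$ off the imaginary axis therefore form the set
\begin{align*}
 \Gamma=\big\{\pm\tfrac{\sqrt3}{2}\big\}+i\big(\Z+\tfrac12\big),
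\end{align*}
and $\Gamma\subset\ess(L)$ by Theorem \ref{thm:main}.

If $\lambda\notin i\R\cup\Gamma$, Proposition \ref{prop:upper} shows that $L-\lambda$ has no singular sequence, so it is semi-Fredholm. Both components of the complement of $i\R\cup\Gamma$ meet the resolvent set, so the index of $L-\lambda$ is zero there \cite{K95}. Hence $L-\lambda$ is Fredholm.
\end{proof}

\end{document}
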